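\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Anderson chains and noisy oscillators at arbitrary correlation
length: Lyapunov exponents beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Anderson model with correlated disorder and the oscillator with
coloured frequency noise share a second-order formula for the Lyapunov
exponent. We turn this correspondence into a statement about finite
disorder. We consider functions of Markov processes obeying a sector
condition, with no assumption on the rate at which correlations decay.
For bounded disorder, the relative error of the second-order formula is
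at most proportional to the amplitude, uniformly in the correlation
length, away from the band centre. Up to constant factors, the formula
remains correct until classical turning points appear, and it is a lower
bound at every strength. For the oscillator we also obtain an exact
expression for the exponent. If the noise is reversible, the perturbation
series converges whenever the noise amplitude is below the unperturbed
frequency, at a rate independent of the correlation time.
\end{abstract}

{Pacs numbers: 05.40.-a, 71.23.An, 72.15.Rn}

\section{Introduction}

Tessieri and Izrailev~\cite{TI} related the one-dimensional Anderson model
with correlated disorder to an oscillator whose frequency is perturbed by
a coloured noise. They computed the Lyapunov exponent of the oscillator to
second order, factorising a correlator and assuming a flat phase
distribution, and recovered the inverse localisation length of Izrailev
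and Krokhin~\cite{IK}. Our aim is to determine what remains of this
correspondence when the disorder has finite strength and arbitrarily long
memory.

Several rigorous versions of the second-order formula are known.
Expansions for an oscillator driven by a given Markov noise go back to
Refs.~\cite{W,APW}, and telegraph noise was studied in detail
in~\cite{AK}. On the lattice, the formula was proved by Chulaevsky and
Spencer~\cite{CS} for strongly mixing potentials. Sadel and
Schulz-Baldes~\cite{SS} treated the band centre and edges, under
$\psi$-mixing with a power-law exponent larger than two. Fourth-order
terms were computed formally in~\cite{T,GK}. At finite disorder, Pastur
and Shamis~\cite{PS} have recently proved a positive lower bound for
potentials generated by a Markov chain with a norm gap.

In these expansions the process is fixed and its amplitude tends to zero.
This leaves open how weak a disorder must be. When the correlation length
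grows, the second-order term becomes small, while error bounds based on
mixing deteriorate. The noise then also causes large phase shifts within
one correlation length.

We show that, for a wide class of Markov disorders, the correlation length
does not affect the validity of the formula. We bound the {\em relative}
error without using any mixing rate, prove two-sided estimates at finite
strength, and control all orders of perturbation theory for the
oscillator. To our knowledge, these uniform estimates and the explicit
range of convergence are new. We claim no novelty for the existence of an
expansion for a fixed noise of small amplitude. Our class of potentials
contains the Markov class of~\cite{PS}; it neither contains nor is
contained in the class of~\cite{CS,SS}.

Some of our tools have precedents. Relating the exponent to a dissipation
of the stationary measure is in the spirit of~\cite{PF,PS,BBP}, and
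energies of stationary measures were used in~\cite{GKM}. Hierarchies of
phase harmonics go back at least to Berezinskii~\cite{Ber}. The resolvent
smoothing of the noise and the sector condition are borrowed from the
theory of additive functionals~\cite{KV,V}.

Section~\ref{models} introduces the models and states the results.
Section~\ref{lyap} collects exact relations for the Lyapunov exponent.
The lattice estimates are proved in Secs.~\ref{upper} and~\ref{lower}.
Section~\ref{osc} deals with the oscillator and with the sharpness of the
results, and Sec.~\ref{concl} concludes.

\section{Definition of the models}
\label{models}

The Anderson chain is
\begin{equation}
\psi_{n+1}+\psi_{n-1}+\varepsilon_n\psi_n=E\psi_n,
\qquad E=2\cos k,\quad 0<k<\pi .
\label{chain}
\end{equation}
We write
\[
a=\sin k,\qquad q=e^{2ik},\qquad A_n=\varepsilon_n/a .
\]
Equation~(\ref{chain}) is equivalent to a kicked oscillator~\cite{IKT,TI}.
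Each step consists of the kick $p\to p-A_nx$, followed by a rotation of
the $(x,p)$ plane through the angle $k$. The stochastic oscillator
of~\cite{TI} is
\begin{equation}
\dot x=\omega p,\qquad \dot p=-\bigl(\omega+\xi(t)\bigr)x,\qquad\omega>0 .
\label{oscil}
\end{equation}
It coincides with the continuum Schr\"odinger equation at energy
$\omega^2$ in the potential $-\omega\xi$.

Let $\Phi_t$ be the evolution matrix of either model. The Lyapunov
exponent is $\lambda=\lim_{t\to\infty}t^{-1}\langle\ln\|\Phi_t\|\rangle$;
for ergodic disorder it is also the almost sure growth rate. The
second-order, or Born, values for the chain and the oscillator are
\begin{equation}
\lambda_B=\frac18\sum_{n=-\infty}^{\infty}\langle A_0A_n\rangle\cos2kn,
\qquad
\lambda_B=\frac18\int_{-\infty}^{\infty}
\langle\xi(0)\xi(\tau)\rangle\cos2\omega\tau\,d\tau ,
\label{born}
\end{equation}
understood in the Abel sense.

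The disorder is a real, square-integrable function of a stationary Markov
process on a standard Borel space: $\varepsilon_n=\varepsilon(X_n)$, or
$\xi(t)=\xi(X_t)$. It need not be Markovian itself. For functions of the
state we put $(f,g)=\langle\bar fg\rangle$ and $\|f\|^2=(f,f)$.

For the chain, let $Pf$ be the conditional average of $f(X_{-1})$ given
$X_0$, and set
\[
L=1-P,\qquad \D(f)=\|f\|^2-\|Pf\|^2 .
\]
We assume that, for some $\kappa$ and all complex $f\in L^2$,
\begin{equation}
|(f,Lf)|\le\kappa\,\D(f).
\label{sector}
\end{equation}
For the oscillator, we assume that $X_t$ is measurable and that the
conditional average of $f(X_{-t})$ given $X_0$ defines a strongly
continuous semigroup $e^{-tH}$ on $L^2$. We require, for some
$\alpha<\pi/2$ and all $f$ in the domain of $H$,
\begin{equation}
|\im(f,Hf)|\le\tan\alpha\;\re(f,Hf).
\label{sectorH}
\end{equation}

These conditions cover the following cases.
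\begin{itemize}
\item Every reversible process has $\alpha=0$, and every reversible chain
with $P\ge0$ has $\kappa=1$, however slowly it relaxes. Examples are
independent disorder, telegraph noise, and functions of a Gaussian process
with correlator $\sum_jc_je^{-\Gamma_j|\tau|}$, where $c_j>0$ and
$\sum_jc_j<\infty$. Such a correlator can decay arbitrarily slowly.
\item If $P$ has norm $\varrho<1$ on functions of zero mean, as
in~\cite{PS}, one can take $\kappa=1/(1-\varrho)$.
\item Every irreducible finite-state process in continuous time
satisfies~(\ref{sectorH}) for some $\alpha$.
\end{itemize}

To measure the strength of the disorder, we choose a number $\rho>0$ and
define
\begin{equation}
\begin{array}{lll}
\mbox{chain:}&\beta=\dfrac{\rho}{|\cos k|},&
\T=\dfrac{1}{\rho a}\bigl\langle A^2\,
\mathbf 1_{|\varepsilon|>\rho(2-|E|)}\bigr\rangle,\\[3mm]
\mbox{oscillator:}&\beta=\rho,&
\T=\dfrac{1}{\rho\omega}\bigl\langle\xi^2\,
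\mathbf 1_{|\xi|>\rho\omega}\bigr\rangle .
\end{array}
\label{tail}
\end{equation}
For bounded disorder the natural choice is
$\rho=\|\varepsilon\|_\infty/(2-|E|)$ or $\rho=\|\xi\|_\infty/\omega$.
The tail term $\T$ then vanishes, and $\rho<1$ excludes classical turning
points.

\begin{theorem}
\label{thm1}
Under~(\ref{sector}) or~(\ref{sectorH}), respectively, the following hold
for both models.
\begin{itemize}
\item[(a)] If $\T=0$, then $\lambda\ge c\,\lambda_B$, whatever the value
of $\rho$.
\item[(b)] If $\rho<1$, then $\lambda\le C(\lambda_B+\T)$.
\item[(c)] If $\rho<1/2$, then
$|\lambda-\lambda_B|\le C(\beta\lambda_B+\T)$.
\end{itemize}
The positive constants in (a) and (b) depend only on $\rho$ and on
$\kappa$ (or $\alpha$). The constant in (c) depends only on $\kappa$
(or $\alpha$).
\end{theorem}

Parts (a) and (b) include the band centre. For unbounded disorder, $\T$
plays the r\^ole of a Lindeberg term. For instance, for a given Gaussian
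process multiplied by $\sigma\to0$ (with $E\ne0$ for the chain), taking
$\rho$ to be a large multiple of $\sigma\sqrt{\ln(1/\sigma)}$ gives a
relative error of that order.

The correspondence of Ref.~\cite{TI} now takes a quantitative form, which
is an immediate consequence of Theorem~\ref{thm1}.

\begin{corollary}
Consider a chain and an oscillator that both have $\T=0$ for some
$\rho<1$. Suppose that $\lambda_B^{\rm chain}=T\lambda_B^{\rm osc}>0$,
where $T$ is the time assigned to one lattice step. Then
\[
\frac1C\le\frac{T\lambda^{\rm osc}}{\lambda^{\rm chain}}\le C,
\qquad C=C(\rho,\kappa,\alpha).
\]
If $\rho<1/2$, the ratio differs from $1$ by at most
$C(\kappa,\alpha)\,\rho/|\cos k|$.
\end{corollary}

For the oscillator we can go to all orders. On square-summable sequences
$g=(g_1,g_2,\dots)$ of functions in $L^2$, with $g_0=0$, define
\[
(K_0g)_n=\Bigl(2\omega+\frac inH\Bigr)g_n,\qquad
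(\Delta g)_n=g_n-\frac{g_{n-1}+g_{n+1}}2 ,
\]
and let $v=(\xi,0,0,\dots)$.

\begin{theorem}
\label{thm2}
Assume~(\ref{sectorH}) and $\rho=\|\xi\|_\infty/\omega<1$. Then
$K_0+\xi\Delta$ is invertible and
\begin{equation}
\lambda=-\tfrac14\im\bigl(v,(K_0+\xi\Delta)^{-1}v\bigr).
\label{exact}
\end{equation}
The terms of the perturbation series,
\[
\lambda_m=\tfrac14(-1)^{m+1}
\im\bigl(v,K_0^{-1}(\xi\Delta K_0^{-1})^{m-2}v\bigr),\qquad m\ge2,
\]
satisfy $\lambda_2=\lambda_B$ and, for every $0<r<\cos\alpha$,
\begin{equation}
|\lambda_m|\le C(\alpha,r)\,(\rho/r)^{m-2}\,\lambda_B .
\label{allorders}
\end{equation}
If $\rho<\cos\alpha$, then $\lambda=\sum_{m\ge2}\lambda_m$. For reversible
noise this covers the whole range $\|\xi\|_\infty<\omega$.
\end{theorem}

\section{The Lyapunov exponent}
\label{lyap}

\subsection{Complex frequencies}
\label{complex}

Put $u_\pm=p\pm ix$ and $z=u_+/u_-$. Real solutions have $z=e^{2i\theta}$,
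with $\tan\theta=x/p$. A kick multiplies $u_-$ by $J_A(z)$, and a full
step sends $z$ to $M_A(z)$, where
\begin{equation}
J_A(z)=1-\frac{iA}2(1-z),\qquad
M_A(z)=qz+bA\,\frac{(1-z)^2}{J_A(z)},\qquad b=-\frac{iq}2 .
\label{map}
\end{equation}
The map $M_A$ is an automorphism of the unit disc, and direct
multiplication gives
\begin{equation}
1-M_A(z)\overline{M_A(z')}=
\frac{1-z\overline{z'}}{J_A(z)\overline{J_A(z')}} .
\label{mob}
\end{equation}
On the unit circle,
\begin{equation}
|\partial_AM_A|\le2,\qquad \bigl|\partial_A\ln|J_A|\bigr|\le\tfrac12 .
\label{lip}
\end{equation}
For the oscillator the corresponding equations are
\begin{equation}
\dot z=2i\omega z-\frac i2\xi(1-z)^2,\qquad
\frac{\dot u_-}{u_-}=-i\omega-\frac i2\xi(1-z).
\label{ricc}
\end{equation}

Now add $i\eta$, with $\eta>0$, to $k$ or $\omega$, keeping $A_n$ and
$\xi$ fixed. The noise acts by hyperbolic isometries of the disc, which
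move the origin by at most $|A|$, or $|\xi|\,dt$. The free motion fixes
the origin and contracts hyperbolic distances by at least $e^{-2\eta}$ per
unit time. Starting from $z=0$ in the remote past, we therefore obtain a
stationary solution $z$. It depends only on the past of the noise and is
analytic in the frequency. Its mean hyperbolic distance from the origin is
at most $d_\eta=\langle|A|\rangle/2\eta$, or
$d_\eta=\langle|\xi|\rangle/2\eta$. For bounded noise it stays in a fixed
compact subset of the disc.

The evolution preserves the cone $|u_+|\le|u_-|$. Hence $\|\Phi_t\|$ and
$|u_-(t)/u_-(0)|$ agree up to a factor $C/(1-|z(0)|)$. It follows that
\begin{equation}
\lambda(k+i\eta)=\eta+\langle\ln|J_A(z)|\rangle,\qquad
\lambda(\omega+i\eta)=\eta-\tfrac12\im\langle\xi z\rangle ,
\label{cplx}
\end{equation}
and that
\begin{equation}
\bigl|\langle\ln\|\Phi_t\|\rangle-\lambda t\bigr|\le C(1+d_\eta).
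\label{finite}
\end{equation}

As a function of the complex frequency, $\lambda$ is
subharmonic~\cite{CrS} and invariant under conjugation. By~(\ref{cplx}) it
is harmonic off the real axis. Locally it is thus a harmonic function plus
the logarithmic potential of a positive measure on that axis. Monotone
convergence shows that, at {\em every} real frequency, $\lambda$ is the
limit of~(\ref{cplx}) as $\eta\to0$.

\subsection{Harmonics of the phase}

\begin{lemma}
\label{lem1}
For the chain at real $k$ there are probability measures $\nu_X$ on the
unit circle, depending measurably on the state $X$, such that the functions
\[
f_n=\int z^n\,d\nu_X,\qquad h_n=\int M_{A(X)}(z)^n\,d\nu_X
\]
satisfy
\begin{equation}
f_n=Ph_n,\qquad
\lambda=\Bigl\langle\int\ln|J_A|\,d\nu_X\Bigr\rangle,\qquad
\sum_{n\ge1}\frac{\D(h_n)}n\le2\lambda .
\label{diss}
\end{equation}
\end{lemma}

\noindent{\em Proof.}
First let $\nu_X$ be the law of the stationary $z_0$ at $k+i\eta$, given
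$X_0=X$. We keep $k$ real in $M_A$, so that
$z_1=e^{-2\eta}M_{A_0}(z_0)$. The Markov property gives
$f_n=e^{-2n\eta}Ph_n$. Take $-\ln|\cdot|$ of~(\ref{mob}) and integrate $z$
and $z'$ independently against $\nu_X$. This yields
\[
\sum_{n\ge1}\frac{|h_n|^2-|f_n|^2}n=2\int\ln|J_A|\,d\nu_X .
\]
Averaging over $X$ and using $\|f_n\|\le\|Ph_n\|$, we get
$\sum_n\D(h_n)/n\le2\lambda(k+i\eta)$.

The functions $z^n$, $M_A^n$ and $\ln|J_A|$ are harmonic on the closed
disc. Their integrals do not change if $\nu_X$ is swept onto the circle
with the Poisson kernel. Now take a weak-$*$ limit point as $\eta\to0$,
testing against functions that are continuous in $z$ and have integrable
supremum. The functions $f_n,h_n$ converge weakly in $L^2$, and the two
linear identities pass to the limit. So does the inequality, because $\D$
is a bounded non-negative quadratic form and hence weakly lower
semicontinuous. \hfill$\Box$

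\subsection{Estimates for the noise}

We measure the variation of a function along the chain by the seminorm
\[
[f]^2=\re(f,Lf)=\tfrac12\bigl\langle|f(X_1)-f(X_0)|^2\bigr\rangle .
\]
It obeys the chain rule $[F(f)]\le{\rm Lip}(F)[f]$ and the product rule
$[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f]$. The identity
$\D(f)+\|Lf\|^2=2[f]^2$, condition~(\ref{sector}) and polarisation give
\begin{equation}
\tfrac12\D(f)\le[f]^2\le\kappa\D(f),\qquad \|Lf\|^2\le2[f]^2,\qquad
|(g,Lf)|\le4\kappa[g][f].
\label{form}
\end{equation}
Also $[Pf]\le[f]+\sqrt2\|Lf\|\le3[f]$. Lemma~\ref{lem1} therefore implies
\begin{equation}
[h_n]+[f_n]\le C\sqrt{n\lambda}.
\label{harm}
\end{equation}

To {\em cut} a function $y$ at level $\ell$ means to write
$y=y^\flat+y^\sharp$, where $y^\flat$ is the radial projection of $y$ onto
the disc of radius $\ell$. Both parts are $1$-Lipschitz functions of $y$,
and $|y^\sharp|\le|y|^2/\ell$. For bounded $F$ and $Lg$, cutting gives
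\[
|(y,F\,Lg)|\le C[g]\bigl(\|F\|_\infty[y]+\ell[F]\bigr)
+\|F\|_\infty\|Lg\|_\infty\|y\|^2/\ell .
\]
Minimising over $\ell$, we obtain
\begin{equation}
|(y,F\,Lg)|\le C\Bigl(\|F\|_\infty[g]+\frac{\|Lg\|_\infty}a[F]\Bigr)
\bigl(a\|y\|^2+[y]^2\bigr)^{1/2}.
\label{mult}
\end{equation}

\begin{lemma}
\label{lem2}
The operator $R=(1-qP)^{-1}$ exists, $\|R\|\le C/a$, and
$\lambda_B=\D(RA)/8$. With $C=C(\kappa)$,
\begin{itemize}
\item[(i)] $[Rg]\le Ca^{-1/2}\|g\|$;
\item[(ii)] $[Rg]\le Ca^{-1}[g]$;
\item[(iii)] $[R(F\,Lg)]\le
C\bigl(\|F\|_\infty[g]+a^{-1}\|Lg\|_\infty[F]\bigr)$;
\item[(iv)] $[(a+L)^{-1}g]\le C[Rg]$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
Let $g=(1-qP)y=(1-q)y+qLy$. Since $\|y-g\|=\|Py\|$,
\begin{equation}
\D(y)=2\re(y,g)-\|g\|^2 .
\label{optical}
\end{equation}
Since $|1-q|=2a$, we also have $2a\|y\|^2\le|(y,g)|+\kappa\D(y)$. Thus
\[
a\|y\|^2+[y]^2\le C|(y,g)| .
\]
This coercivity bound gives the existence and norm of $R$, as well as (i).
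Together with~(\ref{mult}) it gives (iii). Taking $g=A$ in~(\ref{optical})
and summing the series for $R$ in the Abel sense gives
$\D(RA)=8\lambda_B$.

For (ii), the identity $\|Ly\|^2=2\re(Ly,y)-\D(y)$ yields
\[
e^{-ik}(Ly,g)=2\re\bigl\{e^{-ik}(Ly,y)\bigr\}-e^{ik}\D(y).
\]
The imaginary part shows that $a\D(y)\le C[y][g]$.

For (iv), let $w=a(a+L)^{-1}y$. Pairing $aw+Lw=ay$ with $Lw$ gives
$[w]\le C[y]$. Finally $(a+L)^{-1}g=qy+a^{-1}(1-q-qa)w$, and
$|1-q-qa|\le3a$. \hfill$\Box$

\section{Accuracy of the second-order formula}
\label{upper}

Here we prove parts (b) and (c) of Theorem~\ref{thm1} for the chain. The
idea is to follow the slow part of the disorder exactly. Every remaining
error then contains two factors that measure variation along the chain, as
$\lambda_B$ itself does.

\subsection{The upper bound}

In this subsection the constants are uniform for $\rho\le\rho_0<1$. Write
$A=\hat A+B$, where $\hat A$ is $A$ cut at level $\rho(2-|E|)/a$. Since
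$a^2\le2-|E|\le2a^2$,
\begin{equation}
|\hat A|\le2a\rho,\qquad\langle|B|\rangle\le\T,\qquad
\|B\|^2\le a\rho\,\T .
\label{B}
\end{equation}
We split $\hat A$ into a slow and a fast part:
\[
s=(a+L)^{-1}\hat A,\qquad\delta=Ls,\qquad\hat A=as+\delta .
\]
The operator $a(a+L)^{-1}$ is an average of powers of $P$, so
$a|s|\le\|\hat A\|_\infty$. Put $\Lambda=\lambda_B+\T$. By
Lemma~\ref{lem2}(i),(iv) and~(\ref{form}),
\begin{equation}
|s|\le\frac{2\rho}{1+|\cos k|},\qquad|\delta|\le4a\rho,\qquad
[s]^2+\|\delta\|^2\le C\Lambda .
\label{s}
\end{equation}

With $z=e^{ik}w$, the equation $M_{as}(z)=z$ becomes
$4w=s(1-2w\cos k+w^2)$. Its solution in the disc is
\[
\zeta(s)=e^{ik}\,\frac{\vartheta-1}{\vartheta+1},\qquad
\vartheta=\sqrt{\frac{1+s\cos^2(k/2)}{1-s\sin^2(k/2)}} .
\]
By~(\ref{s}), the numerator and the denominator under the root lie in
$[1-\rho,1+\rho]$. Set $\tilde\zeta=M_{as+\delta}(\zeta(s))$. On the
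range~(\ref{s}), both $\zeta$ and $\tilde\zeta$ are smooth functions of
$(s,\delta)$, with derivatives bounded uniformly in $k$. Their moduli are
at most some $r<1$, and we can take $r\le C\rho$.

Apply~(\ref{mob}) for $\hat A$ to the pairs $(z,\zeta)$ and
$(\zeta,\zeta)$. Eliminating $J_{\hat A}(\zeta)$ gives
\[
2\ln|J_{\hat A}(z)|=\ln\frac{1-|\tilde\zeta|^2}{1-|\zeta|^2}
+2\ln|1-\bar\zeta z|
-2\ln\bigl|1-\overline{\tilde\zeta}M_{\hat A}(z)\bigr| .
\]
We expand the last two logarithms and average, using Lemma~\ref{lem1} and
$f_n=h_n-Lh_n$. By~(\ref{lip}) and~(\ref{B}), replacing $J_{\hat A}(z)$
and $M_{\hat A}(z)$ by $J_A(z)$ and $M_A(z)$ costs $O(\T)$. Hence
\begin{equation}
2\lambda=\Bigl\langle\ln\frac{1-|\tilde\zeta|^2}{1-|\zeta|^2}\Bigr\rangle
+2\re\sum_{n\ge1}
\frac{(\zeta^n,Lh_n)+(\tilde\zeta^n-\zeta^n,h_n)}n+O(\T).
\label{frame}
\end{equation}

At $\delta=0$ we have $\tilde\zeta=\zeta$. The logarithm in~(\ref{frame})
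is therefore $G(s)\delta+O(\delta^2)$ with $G$ smooth. Since $\delta=Ls$,
its average is $O([s]^2)$ by~(\ref{form}). Likewise, with $F$ smooth and
$r_n=r^{\max(n-2,0)}$,
\[
\tilde\zeta^n-\zeta^n=n\zeta^{n-1}F(s)\,\delta+O(n^2r_n\delta^2).
\]
Using~(\ref{form}), the chain and product rules, and $|h_n|\le1$, we find
that the $n$th term of the sum in~(\ref{frame}) has modulus at most
\begin{equation}
C\bigl(r^{n-1}[s][h_n]+nr_n[s]^2\bigr).
\label{term}
\end{equation}
Summing with~(\ref{harm}) gives
$\lambda\le C(\Lambda+\sqrt{\Lambda\lambda})$. Thus
$\lambda\le C\Lambda$, which is part (b).

\subsection{The weak-disorder regime}

Let $\rho<1/2$. If $\beta$ exceeds a fixed small constant, (c) follows
from (b). We may therefore assume that $\beta$, and hence $\rho\le\beta$,
is small. From (b) and~(\ref{harm}) we have
$[h_n]+[f_n]\le C\sqrt{n\Lambda}$.

\medskip
{\em Step 1: the first two harmonics are small.}
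For $n=1,2$ we have $|1-q^n|\ge2a|\cos k|$ and, by~(\ref{lip}),
\begin{equation}
|(1-q^n)h_n+q^nLh_n|=|h_n-q^nf_n|\le8a\rho+4|B| .
\label{small}
\end{equation}
Cut $h_n$ at level $8\beta$. Then $|h_n^\sharp|\le1$ and
$(h_n^\sharp,h_n)=\|h_n^\sharp\|^2+8\beta\langle|h_n^\sharp|\rangle$.
Pairing the expression in~(\ref{small}) with $h_n^\sharp$ gives
\[
2a|\cos k|\,\|h_n^\sharp\|^2+16a\rho\langle|h_n^\sharp|\rangle
\le C[h_n]^2+8a\rho\langle|h_n^\sharp|\rangle+4\T .
\]
Cut $f_n$ at level $16\beta$. By~(\ref{small}),
$|f_n^\sharp|\le|h_n^\sharp|+4|B|$. Consequently
\begin{equation}
a\rho\langle|h_n^\sharp|\rangle\le C\Lambda,\qquad
a\rho\|f_n^\sharp\|^2\le C\beta\Lambda\qquad(n=1,2).
\label{sharp}
\end{equation}

\medskip
{\em Step 2: reduction of~(\ref{frame}) to its quadratic part.}
By~(\ref{term}), the terms with $n\ge3$ contribute $O(\rho\Lambda)$. With
$\gamma=e^{ik}/4$, Taylor's formula gives
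\begin{align*}
\zeta&=\gamma s+Z_1(s),&
\tilde\zeta-\zeta&=b\delta+Y_1(s)\delta+O(\delta^2),\\
\zeta^2&=Z_2(s),&
\tilde\zeta^2-\zeta^2&=Y_2(s)\delta+O(\delta^2),
\end{align*}
\[
\ln\frac{1-|\tilde\zeta|^2}{1-|\zeta|^2}
=|\gamma s|^2-|\gamma s+b\delta|^2+Z_0(s)\delta+O(\rho\delta^2),
\]
where $|Z_j'|\le C\rho$, $|Y_j|\le C\rho$ and $|Y_j'|\le C$.
By~(\ref{form}), the terms $(Z_n,Lh_n)$ and $\langle Z_0\delta\rangle$ are
$O(\rho\Lambda)$. In the other error terms we insert
$h_n=h_n^\flat+h_n^\sharp$:
\begin{align*}
|(Y_n\delta,h_n)|&\le C[s]\,[\bar Y_nh_n^\flat]
+Ca\rho^2\langle|h_n^\sharp|\rangle\le C\beta\Lambda,\\
\langle\delta^2|h_n|\rangle&\le8\beta\|\delta\|^2
+16a^2\rho^2\langle|h_n^\sharp|\rangle\le C\beta\Lambda .
\end{align*}
It follows that
\begin{equation}
2\lambda=Q(h_1)+O(\beta\Lambda+\T),
\label{Q}
\end{equation}
where
\[
Q(y)=\|\gamma s\|^2-\|\gamma s+b\delta\|^2
+2\re\bigl\{(\gamma s,Ly)+(b\delta,y)\bigr\}.
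\]
By~(\ref{form}), $|Q(y)-Q(y')|\le C\sqrt\Lambda\,[y-y']$.

\medskip
{\em Step 3: comparison with the linearised problem.}
Let $y_0=bR\hat A$ and $g=f_2-2f_1$. Write $g=g^\flat+g^\sharp$ using the
cuts of $f_1,f_2$ from Step~1. From~(\ref{map}),
\[
(1-qP)(h_1-y_0)=b\bigl\{\hat Ag+\hat A^2\Psi(\hat A)\bigr\}+O(|B|),
\qquad
\Psi(A)=\frac i2\int\frac{(1-z)^3}{J_A(z)}\,d\nu_X .
\]
For small $A$ the last integrand is analytic in $|z|\le2$. Thus $\Psi(A)$
is a series in $f_0=1,f_1,f_2,\dots$, whose $m$th coefficient and its
$A$-derivative are $O(2^{-m})$. In particular
$[\Psi(as)]\le C\sqrt\Lambda$. The expression in braces equals
\[
a\bigl\{sg^\flat+as^2\Psi(as)\bigr\}\;+\;g^\flat Ls\;+\;
\bigl\{\hat Ag^\sharp+O(a\rho|\delta|)\bigr\}.
\]
We apply parts (ii), (iii) and (i) of Lemma~\ref{lem2} to these three
terms, in that order. By~(\ref{s}),~(\ref{sharp}) and
$|g^\flat|\le C\beta$, each contributes at most $C\beta\sqrt\Lambda$ to
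$[h_1-y_0]$. The term $O(|B|)$ is handled by (i) and~(\ref{B}). Hence
\begin{equation}
[h_1-y_0]\le C\bigl(\beta\sqrt\Lambda+\sqrt{\rho\T}\bigr).
\label{lin}
\end{equation}

It remains to evaluate $Q(y_0)$. Since $\gamma(1-q)=ab$, we have
\[
y_0-\gamma s-b\delta=q(Py_0-\gamma s).
\]
Equating the squared norms of the two sides gives $Q(y_0)=\D(y_0)$.
Moreover $\D(bRA)=2\lambda_B$ and $\D(RB)\le C\rho\T$. As $\D^{1/2}$ is a
seminorm,
\[
Q(y_0)=2\lambda_B+O\bigl(\sqrt{\rho\T\Lambda}\bigr).
\]
Combining this with~(\ref{Q}),~(\ref{lin}) and
$\sqrt{\rho\T\Lambda}\le\rho\Lambda+\T$ proves part (c).

\section{Absence of a ``mobility edge''}
\label{lower}

We now prove part (a) for the chain. Here $|A|\le2a\rho$ with $\rho$
arbitrary, and the constants depend on $\rho$ and $\kappa$. The plan is to
reconstruct the disorder from the phase distribution, whose variation is
controlled by~(\ref{harm}).

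We use the angle $\theta$ modulo $\pi$. A kick of strength $A$ acts as the
time-$A$ map $S_A$ of the flow $\dot\theta=\sin^2\theta$. For
$|A|\le2\rho$, the quantities $\sin^2(S_A\theta)$ and $\sin^2\theta$ agree
up to constant factors. Let $\mu_X$ be the image of $\nu_X$ under
$\theta\mapsto S_{A(X)}\theta+k$. We write $\nu(\varphi)$ and
$\mu(\varphi)$ for the integrals of a test function, regarded as functions
of $X$. Lemma~\ref{lem1} gives $\nu(\varphi)=P\mu(\varphi)$.

If $\varphi$ has bounded $C^2$ norm, Fourier expansion shows that
$\nu(\varphi)$ and $\mu(\varphi)$ change between two states by at most
$CZ(X,X')$, where
\[
Z(X,X')=\sum_{n\ge1}\frac{|f_n(X)-f_n(X')|+|h_n(X)-h_n(X')|}{n^2}.
\]
By~(\ref{harm}), $\langle Z(X_0,X_1)^2\rangle\le C\lambda$. Call a
function {\em slow} if it is bounded by $C$ and has seminorm at most
$C\sqrt\lambda$. Then $\nu(\varphi)$ and $\mu(\varphi)$ are slow. In
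particular $m=\nu(\sin^2\theta)$ is slow.

For smooth real $\varphi$ we compute $\nu(\varphi\circ S_A)-\nu(\varphi)$
in two ways: by integrating along the flow, and from
$\nu(\varphi\circ S_A)=\mu(\varphi(\cdot-k))$. The result is
\begin{equation}
AW=aG+Lg,
\label{recon}
\end{equation}
where
\[
W=\int_0^1\nu\bigl((\varphi'\sin^2)\circ S_{tA}\bigr)dt,\qquad
G=\mu\Bigl(\frac{\varphi(\cdot-k)-\varphi}a\Bigr),\qquad g=\mu(\varphi).
\]
The distance from $k$ to $\pi\mathbb Z$ is at most $\pi a/2$. Hence $G$
and $g$ are slow whenever $\varphi$ has bounded $C^3$ norm.
Equation~(\ref{recon}) also gives $|Lg|\le Ca$.

\medskip
{\em Step 1: the phase is rarely concentrated near $\theta=0$.}
Choose $\varphi=\sin(2\theta-k)$. Then
$G=-2\nu(\cos2S_A\theta)\le-2+Cm$ and $|W|\le Cm$. There is thus a
constant $m_0>0$ such that $Lg\ge a$ wherever $m\le2m_0$. Let $\Theta\ge0$
be a Lipschitz function equal to $1$ below $m_0$ and to $0$ above $2m_0$.
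By~(\ref{form}),
\begin{equation}
a\,{\rm Prob}(m\le m_0)\le(\Theta(m),Lg)\le C\lambda .
\label{rare}
\end{equation}

\medskip
{\em Step 2: elsewhere the phase determines the kick.}
Now choose $\varphi$ with
\[
\varphi'(\theta)=1-\frac{\sin^2N\theta}{N\sin^2\theta}.
\]
The last term is a Fej\'er kernel of mean one, so $\varphi$ is periodic.
We have $\varphi'\sin^2\theta\ge\sin^2\theta-1/N$. For a sufficiently
large constant $N$, it follows that
\begin{equation}
\partial_t\,\nu_X(\varphi\circ S_t)\ge c>0
\qquad\mbox{if }m(X)\ge m_0/2,\ |t|\le2\rho .
\label{mono}
\end{equation}
For such a state $X$ and any $X'$,
\[
c\,|A(X)-A(X')|\le
\bigl|\nu_X(\varphi\circ S_{A(X)})-\nu_X(\varphi\circ S_{A(X')})\bigr|
\le CZ(X,X').
\]
To see the last inequality, replace $\nu_X$ by $\nu_{X'}$ in the second
term, at a cost $CZ$. What remains is the increment of
$\mu(\varphi(\cdot-k))$.

By~(\ref{rare}), the states with $m<m_0/2$ contribute at most $Ca\lambda$
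to $[A]^2$. Hence $A$ is slow, and therefore so is $W$.

\medskip
{\em Step 3: conclusion.}
Let $\Theta_1$ increase linearly from $0$ at $m_0/2$ to $1$ at $m_0$ and
be constant elsewhere. By~(\ref{mono}), $W\ge c$ wherever
$\Theta_1(m)\ne0$. The function $F=\Theta_1(m)/\max(W,c)$ is slow,
and~(\ref{recon}) gives
\[
A=aFG+F\,Lg+\bigl(1-\Theta_1(m)\bigr)A .
\]
The last term has squared norm at most $Ca\lambda$, by~(\ref{rare}).
Parts (ii), (iii) and (i) of Lemma~\ref{lem2} now give
$[RA]\le C\sqrt\lambda$. Thus $\lambda_B=\D(RA)/8\le C\lambda$, which is
part (a).

For an ergodic chain, $\D(RA)=0$ forces $A$ to be constant. Bounded
non-constant disorder of our class therefore has $\lambda>0$ throughout
the band, however slowly its correlations decay.

\section{The stochastic oscillator}
\label{osc}

We use the following standard facts about sectorial forms~\cite[Ch.~1]{O}.
Under~(\ref{sectorH}), the semigroup is analytic and $(g,Hf)$ extends to a
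closed form. Its real part is
\[
[f]^2=\re(f,Hf)=\lim_{t\to0}\frac1{2t}
\bigl\langle|f(X_t)-f(X_0)|^2\bigr\rangle ,
\]
and its domain consists of those $f$ for which this quotient stays
bounded. Also $|(g,Hf)|\le(1+\tan\alpha)[g][f]$. The chain rule, the
product rule and inequality~(\ref{mult}) therefore hold with $(a,L)$
replaced by $(\omega,H)$.

\subsection{From kicks to continuous noise}

Consider the chain with $P=e^{-TH}$, $k=\omega T$ and $A_n=T\xi(nT)$,
where $1/T$ is a large integer. Let $\lambda_T(\omega)$ be its exponent
divided by $T$. We have
\[
(f,Lf)=\int_0^T\bigl(e^{-tH^*/2}f,He^{-tH/2}f\bigr)dt .
\]
Since $\partial_t\|e^{-tH/2}f\|^2=-[e^{-tH/2}f]^2$, and similarly for
$H^*$, the Cauchy--Schwarz inequality gives
\[
|(f,Lf)|^2\le(1+\tan\alpha)^2\bigl(\|f\|^2-\|P^*f\|^2\bigr)\D(f).
\]
The middle factor is at most $2\re(f,Lf)$. Thus~(\ref{sector}) holds with
$\kappa=2(1+\tan\alpha)^2$, independently of $T$.

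Put $y=(H-2i\omega)^{-1}\xi$, which exists by~(\ref{sectorH}). The Born
value of the oscillator is
\begin{equation}
\lambda_B=\tfrac14\re(\xi,y)=\tfrac14[y]^2 ,
\label{bornH}
\end{equation}
and it is continuous in $\omega>0$. The operators $TR$ are uniformly
bounded and $(1-qP)y/T\to\xi$, so $TR\xi\to y$. By~(\ref{optical}), the
Born value of the chain, divided by $T$, tends to~(\ref{bornH}). Since
$k\sin k\le2-2\cos k$, the upper limit of its tail term, divided by $T$,
is at most the tail term of the oscillator. If the latter vanishes, so
does the former.

The noise is continuous in mean square. Over a fixed time interval, the
evolution matrix of the chain therefore converges in probability to that
of~(\ref{oscil}), and the logarithms of the norms are uniformly
integrable. Subadditivity gives
\[
\limsup_{T\to0}\lambda_T(\omega)\le\lambda(\omega).
\]
This transfers part (a), and the lower bound in (c), to the oscillator.

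For the upper bounds, note that~(\ref{finite}) is uniform in $T$ at the
frequency $\omega+i\eta$. Hence
$\lambda_T(\omega+i\eta)\to\lambda(\omega+i\eta)$. By~(\ref{lip})
and~(\ref{cplx}), $\lambda_T(\omega+i\eta)-\eta$ is harmonic in the upper
half-plane and bounded by $\langle|\xi|\rangle/2$. It is thus the Poisson
integral of its boundary values. Fatou's lemma gives, for every $d>0$,
\[
\lambda(\omega+i\eta)\le\eta+C\langle|\xi|\rangle\frac\eta d
+\sup_{|\omega'-\omega|\le d}\ \limsup_{T\to0}\lambda_T(\omega').
\]
We insert the lattice bounds at $\omega'$, with $\rho$ replaced by
$\rho\omega/\omega'$ so that the cutting level stays fixed. Letting
$\eta\to0$ and then $d\to0$ completes the proof of Theorem~\ref{thm1}.

\subsection{All orders of perturbation theory}

We turn to Theorem~\ref{thm2}. Let $K_w=K_0+w\xi\Delta$ and
\[
\B(g,g)=\sum_{n\ge1}\frac{[g_n]^2}n,\qquad
\|g\|_+^2=\omega\|g\|^2+\B(g,g),
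\]
where $\B$ is regarded as a Hermitian form. Note that $0\le\Delta\le2$ and
that $\Delta$ commutes with $\xi$.

\medskip
{\em Invertibility.}
For $w=1$ and $\rho<1$,
\[
\im(g,K_1g)=\B(g,g),\qquad
\re(g,K_1g)\ge2\omega(1-\rho)\|g\|^2-\tan\alpha\,\B(g,g).
\]
For complex $|w|\le1$ and $\rho<\cos\alpha$,
\begin{align*}
\re\bigl\{e^{-i\alpha}(g,K_wg)\bigr\}&\ge2\omega(\cos\alpha-\rho)\|g\|^2,\\
\im(g,K_wg)&\ge\B(g,g)-2\omega\|g\|^2 .
\end{align*}
In both cases
\begin{equation}
|(g,K_wg)|\ge c(\alpha,\rho)\,\|g\|_+^2 ,
\label{coer}
\end{equation}
and $K_w$ is invertible by the Lax--Milgram theorem.

\medskip
{\em The exact formula.}
At the frequency $\omega+i\eta$, let $f_n$ and $D_n$ be the conditional
averages of $z^n$ and of $dz^n/dt$ at time $0$, given $X_0$. Integrate
$dz^n/dt$ from $0$ to $t$ and condition on $X_t$. The Markov property
gives
\[
f_n-e^{-tH}f_n=\int_0^te^{-t'H}D_n\,dt' ,
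\]
so that $Hf_n=D_n$. By~(\ref{ricc}), with $f_0=1$, this reads
\[
Hf_n=in\Bigl\{2(\omega+i\eta)f_n
+\xi\Bigl(f_n-\frac{f_{n-1}+f_{n+1}}2\Bigr)\Bigr\}.
\]
The $f_n$ decay geometrically, because $z$ stays in a compact subset of
the disc. Thus $(K_1+2i\eta)f=v/2$. Substituting in~(\ref{cplx}) and
letting $\eta\to0$ proves~(\ref{exact}). Taking the imaginary part of
$(f,K_1f)$ gives the equivalent form
\begin{equation}
\lambda=\B(f,f),\qquad f=\tfrac12K_1^{-1}v .
\label{energy}
\end{equation}
The bounds above also give $\|K_0^{-1}\|\le1/(2\omega\cos\alpha)$, while
$\|\xi\Delta\|\le2\omega\rho$. The Neumann series for~(\ref{exact})
therefore converges when $\rho<\cos\alpha$. Its first term
is~(\ref{bornH}).

\medskip
{\em The relative bound.}
The ratio $\lambda_m/\lambda_B$ is homogeneous of degree $m-2$ in $\xi$,
so it suffices to prove~(\ref{allorders}) for $\rho=r$. Put
$f(w)=\frac w2K_w^{-1}v$. The function $\B(f(\bar w),f(w))$ is holomorphic
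near the disc $|w|\le1$. By~(\ref{energy}) it equals $\sum_m\lambda_mw^m$
for real $w$, and hence throughout the disc. By Cauchy's estimate it is
enough to show that
\begin{equation}
\B(f(w),f(w))\le C\lambda_B\qquad(|w|\le1).
\label{goal}
\end{equation}

Let $s=(\omega+H)^{-1}\xi$. Then $|s|\le r$ and $|Hs|\le2\omega r$. Also
$s=y-(1+2i)\omega(\omega+H)^{-1}y$. The argument for
Lemma~\ref{lem2}(iv), together with~(\ref{bornH}), gives
$[s]^2\le C\lambda_B$. Define
\[
\zeta=\frac{\sqrt{1+ws}-1}{\sqrt{1+ws}+1},\qquad f^0_n=\zeta^n .
\]
Then $4\zeta=ws(1-\zeta)^2$, and $|\zeta|$ is bounded away from $1$ in
terms of $r$. The chain rule gives $\B(f^0,f^0)\le C[s]^2$. Using
$\xi=\omega s+Hs$, we find, in the sense of forms,
\[
\bigl(K_w(f^0-f(w))\bigr)_n=\frac inH\zeta^n
-\frac w2\,\zeta^{n-1}(1-\zeta)^2\,Hs .
\]
Pair this with a sequence $g$. We estimate the first term by the sector
inequality and the second by~(\ref{mult}). The powers of $\zeta$ make the
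sum over $n$ converge, and the total is at most $C[s]\,\|g\|_+$.
By~(\ref{coer}), $\|f^0-f(w)\|_+\le C[s]$. This proves~(\ref{goal}) and
Theorem~\ref{thm2}.

\subsection{Sharpness of the results}

{\em The threshold $\rho=1$.}
Take the telegraph noise $\xi=\pm\rho\omega$, with correlator
$\rho^2\omega^2e^{-\Gamma|\tau|}$, and let $\Gamma\to0$ at fixed $\rho<1$.
Here $[g]^2=\Gamma|g_+-g_-|^2/4$, where $g_\pm$ are the values in the two
states, and $\lambda_B\sim\rho^2\Gamma/16$. Since $\|H\|=\Gamma$, the
vector $f$ in~(\ref{energy}) tends to the static solution $\zeta_\pm^n$,
with $\zeta_\pm=(\sqrt{1\pm\rho}-1)/(\sqrt{1\pm\rho}+1)$. Therefore
\[
\lim_{\Gamma\to0}\frac\lambda{\lambda_B}
=\frac4{\rho^2}\sum_{n\ge1}\frac{(\zeta_+^n-\zeta_-^n)^2}n
=\frac4{\rho^2}\ln\frac{1+\sqrt{1-\rho^2}}{2\sqrt{1-\rho^2}} .
\]
This diverges as $\rho\to1$. So the constant in Theorem~\ref{thm1}(b)
cannot stay bounded there, and~(\ref{allorders}) cannot hold for any
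$r>1$, even for reversible noise.

\medskip
{\em The order of the error.}
For a two-state noise with zero mean and relaxation rate $\Gamma$,
Theorem~\ref{thm2} gives
\[
\frac{\lambda_3}{\lambda_B}=
-\frac{4\omega\langle\xi^3\rangle}
{(4\omega^2+\Gamma^2)\langle\xi^2\rangle}.
\]
If the noise is asymmetric, the relative error is thus exactly of first
order in the amplitude.

\medskip
{\em The hypotheses for the chain.}
Part (c) must degenerate at $E=0$, because of the band-centre
anomaly~\cite{KW}. Condition~(\ref{sector}) cannot simply be dropped from
part (a): the random dimer potential is a function of a finite Markov
chain, and it has energies with $\lambda=0<\lambda_B$~\cite{DWP}.

\section{Conclusions}
\label{concl}

For bounded Markov disorder obeying a sector condition, the power spectrum
at the resonant frequency controls the Lyapunov exponent well beyond the
perturbative regime. It gives a lower bound at every strength and the
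correct order of magnitude for $\rho<1$. At weak disorder, away from the
band centre, it gives the exponent with a relative error of first order in
the amplitude. None of these estimates involves the correlation length,
and the correspondence between the Anderson chain and the stochastic
oscillator inherits the same uniformity. For the oscillator, the
second-order formula is the first term of a convergent series whose sum is
the exact exponent.

The sector condition excludes the band-limited noises used
in~\cite{TI,IK} to design effective mobility edges. For those noises
$\lambda_B$ vanishes on an interval and higher-order terms take
over~\cite{T,GK}, so relative estimates of the present kind should not be
expected.

\end{document}
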